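\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\fg}{\mathfrak g}
\newcommand{\V}{\mathsf V}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\Rat}{\operatorname{Rat}}

\begin{document}
\title[The $b$-functions of the discriminant and resultant]
{On the $b$-functions of the binary discriminant and resultant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Bernstein--Sato polynomial, with multiplicities, of the
discriminant of the generic binary $d$-ic, and of the resultant of two generic
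binary forms of arbitrary orders. For the discriminant it is Opdam's polynomial
for the monic case, multiplied by one further factor for each primitive
$(d-1)$-th root of unity. For the resultant there is one formula for unequal
orders and another for equal orders. The proofs use free modules of vector
fields tangent to these hypersurfaces, the top cohomology of their complements,
and integrals of Selberg type.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{} Let
\[ F=\sum_{i=0}^d a_i\,x^{d-i}y^i,\qquad G=\sum_{j=0}^e b_j\,x^{e-j}y^j \]
be generic binary forms of orders $1\le d\le e$. Write $\Delta$ for the
discriminant of $F$, and $R$ for the resultant of $F$ and $G$. The
\emph{$b$-function} (or Bernstein--Sato polynomial) of a polynomial $f$ is the
monic polynomial $B_f(s)$ of least degree such that
\[ P(s)\,f^{s+1}=B_f(s)\,f^s \]
for some differential operator $P(s)$ with polynomial coefficients. In this
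paper we find $B_\Delta$ and $B_R$ for all $d$ and $e$. Put
\[ \omega_d(s)=\prod_{0<j<i\le d}\Bigl(s+\frac12+\frac ji\Bigr),\qquad
   \beta_d(s)=\prod_{0\le j<i\le d}\Bigl(s+1+\frac ji\Bigr). \]
In \S\ref{sec.disc} we show that, for $d\ge2$,
\begin{equation}\label{main.disc}
B_\Delta(s)=\omega_d(s)\prod_{\substack{1\le j\le d-1\\ \gcd(j,d-1)=1}}
\Bigl(s+\frac12+\frac j{d-1}\Bigr).
\end{equation}

\subsection{} The resultant is treated in \S\ref{sec.res}. If $d<e$, then
\begin{equation}\label{main.res}
B_R(s)=\beta_d(s)\prod_{k=d+1}^{d+e}\Bigl(s+\frac ke\Bigr),
\end{equation}
whereas if $d=e$, then
\begin{equation}\label{main.equal}
B_R(s)=\beta_d(s)\prod_{\substack{1\le j\le d\\ \gcd(j,d)=1}}
\Bigl(s+1+\frac jd\Bigr).
\end{equation}

\subsection{} The theory of prehomogeneous vector spaces~\cite{Kim} gives
$B_\Delta$ for $d\le3$, and $B_R$ in a few small cases; see also~\cite{LRW} for
cubics. It does not apply once the forms have moduli. To our knowledge neither
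polynomial was known in general.

The closest earlier results are as follows. Opdam~\cite{Opd} proved that
$\omega_d$ is the $b$-function of the discriminant of a \emph{monic}
polynomial. Walters~\cite{Wal} proved that $\beta_d$ is the $b$-function of
$\det(v,Av,\dots,A^{d-1}v)$, where $A$ is a generic matrix and $v$ a generic
vector. This bounds the $b$-function of $R$ where $F$ is monic. Neither theorem
applies at $F=0$, and this is the source of the second factors in
\eqref{main.disc}--\eqref{main.equal}. If $G$ is frozen, $R$ becomes a generic
hyperplane arrangement, whose $b$-function was studied by Walther~\cite{Wlt}.
Recently Lin~\cite{Lin} found the $b$-function of the Hankel determinant. Like
him, we detect roots by a Selberg-type integral over a real chamber.

\subsection{} D'Andrea and Chipalkatti~\cite{DC} showed that the syzygies among
the partial derivatives of $\Delta$ form a free module, and likewise for the
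derivatives of $R$ with respect to the $b_j$. For $\Delta$, freeness confines
the roots to a short interval, by a theorem of Narv\'aez Macarro~\cite{Nar}.
The rest is then a question about braid groups. The resultant is not a free
divisor in general. We use its relative freeness to carry a functional equation
across the locus $F=0$, which is done in \S\ref{sec.eq}. Our references for
$D$-modules and nearby cycles are~\cite{HTT} and~\cite{Dim}.

\section{Preliminaries}

Let $f$ be a nonconstant polynomial on $\C^n$, let $D$ be the Weyl algebra, and
set $M=D[s]f^s/D[s]f^{s+1}$. Thus $B_f$ is the minimal polynomial of $s$ on
$M$. The $b$-function of $f$ on an open set is defined by restricting $M$, and
it divides $B_f$. For rational $\alpha$, let $\mu_f(\alpha)$ be the number of
roots of $B_f$ congruent to $-\alpha$ modulo $\Z$, counted with multiplicity.
Denominators always refer to fractions in lowest terms.

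\subsection{Homogeneity}\label{sec.hom}
Divide the variables into two groups $a=(a_1,\dots,a_m)$ and $b$, the second
possibly empty, and assume that $f$ is homogeneous of degree $e>0$ in $a$. Let
$B'$ be the $b$-function on $\{a\ne0\}$, and write $B_f=B'q$. Then $q$ is the
minimal polynomial of $s$ on $W=B'(s)M$. This module is supported on $\{a=0\}$,
and is generated by the class $u$ of $B'(s)f^s$.

\begin{Lemma}\label{lem.euler}
The roots of $q$ are simple and of the form $-\alpha=-(m+k)/e$, with $k\ge0$ an
integer. For such a root, let $W_\alpha$ be the eigenspace of $s$ in $W$, and
$u_\alpha$ the component of $u$ in it. Then $W_\alpha=Du_\alpha$ is a nonzero
quotient of $M/(s+\alpha)M$. If a polynomial in $b$ kills the class of
$\sigma u_\alpha$ in $W_\alpha/\sum\partial_{a_i}W_\alpha$ for every
$\sigma\in\C[a]_k$, then it kills $u_\alpha$.
\end{Lemma}

\begin{proof}
Let $E=\sum a_i\partial_{a_i}$. By induction on $k$,
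\begin{equation}\label{eq.euler}
\sum_{|\gamma|=k}\frac{k!}{\gamma!}\,\partial_a^\gamma a^\gamma
=(E+m)(E+m+1)\cdots(E+m+k-1).
\end{equation}
We have $Eu=esu$, and $a^\gamma u=0$ for large $|\gamma|$, which gives the
first claim. Hence $W$ is the direct sum of the $W_\alpha$, and each is a
quotient of $M$. By Kashiwara's theorem $W_\alpha=\C[\partial_a]\otimes W^0$,
where $W^0=\ker(E+m)$. So $W^0$ maps bijectively onto
$W_\alpha/\sum\partial_{a_i}W_\alpha$. Since $(E+m+k)u_\alpha=0$, the elements
$\sigma u_\alpha$ lie in $W^0$. By \eqref{eq.euler}, $(-1)^kk!\,u_\alpha$ is a
sum of their $\partial_a$-derivatives.
\end{proof}

\subsection{Top cohomology}
Denote the coordinates on $\C^n$ collectively by $x$, and define
\[ \cO_\alpha=\C[x,1/f]\,f^{-\alpha},\qquad
   H_\alpha(f)=\cO_\alpha\Big/\sum_i\partial_i\cO_\alpha . \]
These depend only on $\alpha$ modulo $\Z$. By the comparison theorem
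$H_\alpha(f)=H^n(U,L)$, where $U=\{f\ne0\}$ and $L$ is the rank one local
system determined by $f^{-\alpha}$. Its dual is $H^n_c(U,L^{-1})$. The
difference between $L$ and $L^{-1}$ will never matter below.

\begin{Lemma}\label{lem.top}
Assume that $B_f(-\alpha-j)\ne0$ for all integers $j\ge1$. Then $H_\alpha(f)$
is spanned by $\C[x]f^{-\alpha}$. If moreover $M/(s+\alpha)M$ has a nonzero
quotient supported at the origin, then $H_\alpha(f)$ is not spanned by
$\C[x]f^{1-\alpha}$. In particular it is then nonzero.
\end{Lemma}

\begin{proof}
Localize $\C[s]$ at $(s+\alpha)$. The functional equation puts every $f^{s-j}$
in $D[s]f^s$, so that $D[s]f^s=\C[x,1/f][s]f^s$ after localization. Reducing
modulo $s+\alpha$, we get $\cO_\alpha=Df^{-\alpha}$ and
$M/(s+\alpha)M=\cO_\alpha/Df^{1-\alpha}$. Finally, a nonzero module supported
at the origin is not spanned by derivatives.
\end{proof}

\begin{Lemma}\label{lem.double}
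Let $f$ be homogeneous, and let a connected group act on $\Phi=\{f=1\}$ in such
a way that each compact subset is disjoint from one of its translates. If
$H_\alpha(f)\ne0$, then $\mu_f(\alpha)\ge2$.
\end{Lemma}

\begin{proof}
Let $\Psi$ be the summand of the perverse sheaf of nearby cycles which
corresponds to $\alpha$. As a $D$-module it is the generalized
$(-\alpha)$-eigenspace of $s$ in $D[s]f^{s-j}/D[s]f^{s+j}$ for large $j$, and
$s+\alpha$ acts as a multiple of the logarithm of the unipotent monodromy
(see~\cite{BB}). This operator is therefore nilpotent of order at most
$\mu_f(\alpha)$.

Suppose that $\mu_f(\alpha)\le1$. Then the monodromy filtration of $\Psi$ is
trivial. Its graded pieces are always semisimple (\cite{BB,Sai}), so $\Psi$ is
semisimple. Only skyscraper summands contribute to the stalk $H^0(\Psi)_0$.
Hence the map $H^0_{\{0\}}(\Psi)\to H^0(\Psi)_0$ is onto. This is the natural
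map $H^{n-1}_c(\Phi)\to H^{n-1}(\Phi)$, restricted to an eigenspace of the
monodromy. Its target is nonzero, by the Wang sequence of $f:U\to\C^*$.

On the other hand, the group acts trivially on homology, and it moves any
compact cycle off any other. So the intersection form of $\Phi$ vanishes, and
the map is zero. This is a contradiction.
\end{proof}

\subsection{Real integrals}\label{sec.real}
Let $f$ be real, and let $C$ be a connected component of $\{f\ne0\}$ in an open
subset of $\mathbf R^n$. Let $\phi$ be a smooth function supported in that open
set, which decreases rapidly on $C$ together with its derivatives. Repeated
integration by parts with the functional equation continues $\int_C|f|^s\phi$
meromorphically in $s$. It also shows that a pole at $-\alpha$ has order at
most $\mu_f(\alpha)$.

\section{The binary discriminant}\label{sec.disc}

For $d=2$ the discriminant is a nondegenerate ternary quadric, with
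$b$-function $(s+1)(s+\frac32)$. Assume from now on that $d\ge3$.

\subsection{} On the chart $a_0\ne0$, $\Delta$ is a unit times the monic
discriminant, so its $b$-function there is $\omega_d$ by~\cite{Opd}. The
$SL_2$-translates of this chart cover $\{F\neq0\}$. Hence
$B_\Delta=\omega_d\,q$, and by Lemma~\ref{lem.euler} the roots of $q$ are simple
and at most $-\frac{d+1}{2d-2}$. Thus all roots of $B_\Delta$ are less than
$-\frac12$.

By~\cite[Theorem 3.4]{DC} the Jacobian ideal of $\Delta$ is perfect of height
two, i.e., $\{\Delta=0\}$ is a free divisor. It is locally quasi-homogeneous.
Indeed it is a cone, and near a nonzero form it is defined by a product of
monic discriminants in disjoint sets of variables. The $b$-function of a
locally quasi-homogeneous free divisor satisfies $B(-s-2)=\pm B(s)$,
by~\cite{Nar}. Consequently,
\begin{equation}\label{eq.interval}
\text{all roots of $B_\Delta$ lie in the open interval
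$\bigl(-\tfrac32,-\tfrac12\bigr)$.}
\end{equation}

\begin{Lemma}\label{lem.braid}
We have $H_\alpha(\Delta)\ne0$ if and only if $\zeta=-e^{2\pi i\alpha}$ is a
primitive $(d-1)$-th root of unity.
\end{Lemma}

\begin{proof}
If $(2d-2)\alpha\notin\Z$, then $L$ is nontrivial along the orbits of $\C^*$,
and both conditions fail. Otherwise $L$ descends to the affine variety
$\Conf_d(\PP^1)$ of unordered configurations, and $H_\alpha(\Delta)$ is dual to
$H^d_c(\Conf_d(\PP^1),L^{-1})$. A half twist acts by $-\zeta^{\pm1}$.

Recall the standard cell decomposition of $\Conf_n(\C)$ (cf.~\cite{DPS}). It
has a cell of dimension $n+k$ for each composition of $n$ into $k$ parts. Up to
units, the coboundary of the unique $(n+1)$-cell has as its coefficients the
Gaussian binomials $\binom ni_\zeta$, for $0<i<n$. Hence $H^j_c=0$ for $j\le n$.
For $n\ge2$, the group $H^{n+1}_c$ is nonzero exactly when all these binomials
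vanish, i.e., when $\zeta$ has order $n$.

Separating the configurations which contain $\infty$ gives an exact sequence
\[ 0\to H^d_c(\Conf_d(\PP^1))\to H^d_c(\Conf_{d-1}(\C))\to
   H^{d+1}_c(\Conf_d(\C)). \]
The middle term is nonzero exactly when $\zeta$ has order $d-1$, and then the
last term is zero.
\end{proof}

\subsection{} Let $-\alpha$ be a root of $q$. By \eqref{eq.interval} and
Lemmas~\ref{lem.euler} and~\ref{lem.top}, $H_\alpha(\Delta)\ne0$. Hence
$\alpha=\frac12+\frac j{d-1}$, with $0<j<d-1$ and $\gcd(j,d-1)=1$.

Conversely, take such an $\alpha$. In a compact set of forms with $\Delta=1$,
the roots are uniformly separated on $\PP^1$. For large $t$, the element
$\operatorname{diag}(t,t^{-1})$ of $SL_2$ pushes all roots but at most one
close to a single point. Since $d\ge3$, it moves the set off itself. So
$\mu_\Delta(\alpha)\ge2$ by Lemmas~\ref{lem.double} and~\ref{lem.braid}. By
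\eqref{eq.interval}, $-\alpha$ is then a multiple root of $B_\Delta$. It is a
simple root of $\omega_d$, and so it is a root of $q$. This establishes our
first formula.

\begin{Theorem}\label{thm.disc}
For $d\ge2$, the $b$-function of the discriminant of binary $d$-ics is given
by~\eqref{main.disc}. \qed
\end{Theorem}

\section{The binary resultant}\label{sec.res}

\subsection{} We set $y=1$ when convenient. If $F=a_0\prod(x-z_i)$, then
$R=a_0^e\prod G(z_i)$. Let $\V=\prod_{i<j}(z_i-z_j)$. For a monic polynomial
$p=\prod_{i=1}^n(x-z_i)$ and a polynomial $g$ of degree less than $n$, put
\[ N_n(p,g)=\prod_{i=1}^n g(z_i). \]
On the chart $a_0\neq0$ we may use as coordinates $a_0$, $p=F/a_0$, and the
remainder $g$ and quotient of $G$ on division by $p$. Then $R=a_0^eN_d(p,g)$.

\begin{Proposition}\label{prop.eq}
If $\sigma\in a_0^{d-1}\,\C[a]_{e-d+1}$, then
$\beta_d(s)\,\sigma R^s\in D[s]R^{s+1}$.
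\end{Proposition}

We defer the proof to \S\ref{sec.eq}. The point is that $\sigma$ has degree
exactly $e$; some large power of $a_0$ would not be enough.

\begin{Proposition}\label{prop.lower}
The $b$-function of $R$ on $\{F\ne0\}$ is $\beta_d$. If $d<e$, and the
denominator $h$ of $\alpha$ divides $e$, then
$\mu_R(\alpha)\ge\lfloor d/h\rfloor+1$.
\end{Proposition}

\begin{proof}
Let $C_n$ be the set of real pairs $(p,g)$ such that $p$ has distinct real
roots and $g/p=\sum t_i/(x-z_i)$ with all $t_i>0$. It is a connected component
of $\{N_n\ne0\}$. On it $|N_n|=\V^2\prod t_i$ and $dp\,dg=\V^2\,dz\,dt$.
Mehta's integral (see~\cite{FoW}) now gives
\begin{equation}\label{eq.mehta}
\int_{C_n}|N_n|^s\,e^{-\sum t_i-\frac12\sum z_i^2}\,dp\,dg
=(2\pi)^{n/2}\prod_{i=1}^n\Gamma\bigl(i(s+1)\bigr).
\end{equation}
Here $\sum t_i$ is the leading coefficient of $g$, and $\sum z_i^2$ is a
polynomial in the coefficients of $p$, so \S\ref{sec.real} applies.

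Let $\alpha\ge1$ have any denominator $h$, and put $m=\lfloor d/h\rfloor$. Then
\eqref{eq.mehta} shows that $\mu_{N_d}(\alpha)\ge m$. By
Proposition~\ref{prop.eq} with $\sigma=a_0^e$, $B_{N_d}$ divides $\beta_d$. The
latter has exactly $m$ roots congruent to $-\alpha$, so $B_{N_d}=\beta_d$. The
first claim follows by $SL_2$-invariance.

Now let $d<e$ and $h\mid e$. Write $G=G_1G_2$, where $G_1$ is monic of order
$d+1$ and $G_2$ is close to $y^{e-d-1}$. Then
$R=\pm N_{d+1}(G_1,F)\operatorname{Res}(F,G_2)$. Consider the chamber
$(G_1,F)\in C_{d+1}$, and write $F=a_0p$. Thus $a_0=\sum t_i>0$, and $p$ ranges
over a simplex. For a function $\chi$ of $G_1$, define
\[ J(s;G_2)=\int|N_{d+1}(G_1,p)|^s\,|\operatorname{Res}(p,G_2)|^s\,
   \chi(G_1)\,dp\,dG_1 . \]
If $G_2=y^{e-d-1}$, the second factor is $1$. If moreover $\chi$ is the
Gaussian in \eqref{eq.mehta}, then removing the integral over $a_0$ from that
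formula leaves $J=(2\pi)^{(d+1)/2}\prod_{i=1}^d\Gamma(i(s+1))$. So the
coefficient of $(s+\alpha)^{-m}$ in $J$ is nonzero.

After cutting off the Gaussian far enough out, the same is true for some $\chi$
of compact support. This coefficient is then continuous in $G_2$. Hence it
remains nonzero when $J$ is averaged against a sufficiently narrow bump
function $\chi'(G_2)$ centred at $y^{e-d-1}$. The map $(G_1,G_2)\mapsto G$ is a
diffeomorphism near the support of $\chi\chi'$. Let $\phi$ be
$e^{-a_0}\chi\chi'$ divided by the absolute value of its Jacobian. The integral
of $|R|^s\phi$ over the chamber equals
\[ \Gamma(es+d+1)\int J(s;G_2)\,\chi'(G_2)\,dG_2 , \]
which has a pole of order at least $m+1$ at $-\alpha$. Apply \S\ref{sec.real}.
\end{proof}

The fibre argument in the next proof follows the computation of the cohomology
of $\{N_d=1\}$ by Farb and Wolfson~\cite{FW2}.

\begin{Lemma}\label{lem.rat}
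If $d<e$, then $H_\alpha(R)=0$ for all $\alpha$. If $d=e$, then $H_\alpha(R)$ is
one-dimensional when $\alpha$ has denominator $d$, and zero otherwise.
\end{Lemma}

\begin{proof}
Stratify the nonzero forms $F$ by the multiplicities $m_1,\dots,m_r$ of their
distinct roots. Over such a stratum, $U=\{R\neq0\}$ is a bundle with fibre
$(\C^*)^r\times\C^{e+1-r}$. The compactly supported cohomology of this fibre
vanishes in degrees below $2e+2-r$. The stratum is smooth of dimension $r+1$.
It is affine if $r\ge2$, and noncompact if $r=1$. So its compactly supported
cohomology, with any local coefficients, vanishes below degree $r$. Hence
$H^i_c(U)=0$ for $i<2e+2$. This covers $i=\dim U=d+e+2$ when $d<e$.

Let $d=e$. The map $(a_0,b_0):U\to\C^2\setminus0$ is a fibration over a space
homotopic to $S^3$, with fibre $\Rat_d=\{N_d\ne0\}$. By translation in $x$, the
fibre is the product of $\C$ and an affine variety of dimension $2d-1$. Hence
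$H_\alpha(R)=H^{2d-1}(\Rat_d,L)$, which is dual to $H_c^{2d+1}(\Rat_d,L^{-1})$.

Project $\Rat_d$ to the polynomial $p$. The fibres are
$(\C^*)^r\times\C^{d-r}$, and $L$ has monodromy $e^{\pm2\pi i\alpha m_j}$ around
the $j$-th factor. If $h$ is the denominator of $\alpha$, only the fibres over
$p=A^h$ have any cohomology. In particular we may assume that $d=hc$ for an
integer $c$. The union of these fibres is $\Rat_c\times\C^{d-c}$, and $L$ is
trivial on it. Therefore our group is $H^{2c+1}_c(\Rat_c,\C)$, the dual of
$H^{2c-1}(\Rat_c,\C)$. Now $\Rat_c$ has the rational cohomology of a circle
(\cite{CCMM,FW1}), which proves the claim.
\end{proof}

\subsection{Unequal orders}
Assume $d<e$, and apply \S\ref{sec.hom} to the coefficients $a$ of $F$. Thus
$B_R=\beta_d\,q$, and the roots of $q$ are of the form $-\alpha=-(d+1+k)/e$.

\begin{Lemma}\label{lem.reduce}
If $k\ge e$, then $W_\alpha$ is supported at the point $F=G=0$.
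\end{Lemma}

\begin{proof}
For $\sigma\in\C[a]_k\otimes\C[b]$, let $\varphi(\sigma)$ be the class of
$\sigma u_\alpha$ in $W_\alpha/\sum\partial_{a_i}W_\alpha$. Put
$n=k+d-1=e\alpha-2$. For polynomials $P_1,\dots,P_d$ in $x$ of degree at most
$n$, define
\[ [P_1,\dots,P_d]=a_0^k\,\det\bigl(P_j(z_i)\bigr)/\V . \]
These brackets span $\C[a]_k$, since that space consists of the symmetric
polynomials of degree at most $k$ in each $z_i$, multiplied by $a_0^k$.

Let $T=x^l$ with $0\le l\le n+1-e$. Let $\Lambda_i$ be the cofactor of
$P_1(z_i)$ in the determinant; it does not involve $z_i$. Consider the vector
field
\[ \xi=\frac{a_0^k}{\V}\sum_i\Lambda_i\,T(z_i)\,G(z_i)\,
   \frac{\partial}{\partial z_i}, \]
with $a_0$ and $G$ held fixed. Each $\xi(a_j)$ is $a_0^{k+1}/\V$ times an
alternating polynomial of degree at most $n+1$ in each $z_i$. So $\xi$ has
polynomial coefficients. Since $da=\pm a_0^d\,\V\,da_0\,dz$, we have
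\[ \operatorname{div}\xi=[(TG)',P_2,\dots,P_d],\qquad
   \xi(R)/R=[TG',P_2,\dots,P_d]. \]
Now $(\operatorname{div}\xi-\alpha\,\xi(R)/R)\,u_\alpha
=\sum\partial_{a_j}(\xi(a_j)u_\alpha)$, and hence
\[ \varphi\bigl([T'G+(1-\alpha)TG',P_2,\dots,P_d]\bigr)=0 . \]

The first entry has degree $l+e-1$. Its leading coefficient is
$(l+e-e\alpha)b_0$, and $l+e-e\alpha\le-1$. So after inverting $b_0$ we can use
these relations to lower the degree of every entry of a bracket to at most
$e-2$. The brackets which remain lie in $a_0^{k-e+d+1}\,\C[a]_{e-d-1}$. Since
$k\ge e$, they kill $u$ by Proposition~\ref{prop.eq}. Thus a power of $b_0$
kills the image of $\varphi$, and by Lemma~\ref{lem.euler} it kills $u_\alpha$.
The support of $W_\alpha$ is $SL_2$-invariant, so it lies in $\{G=0\}$.
\end{proof}

Suppose that $q$ has a root with $k\ge e$, and take the one with $k$ largest.
Then $\alpha>1$, so no $-\alpha-j$ with $j\geq1$ is a root of $\beta_d\,q$.
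Lemmas~\ref{lem.reduce} and~\ref{lem.top} give $H_\alpha(R)\ne0$, contrary to
Lemma~\ref{lem.rat}. Hence $q$ divides the product in \eqref{main.res}. That
product has exactly one root in each class of $\frac1e\Z/\Z$. By
Proposition~\ref{prop.lower}, $B_R$ has more roots than $\beta_d$ in each of
these classes. This proves~\eqref{main.res}.

\subsection{Equal orders}
If $d=e=1$, then $R$ is a $2\times2$ determinant and $B_R=(s+1)(s+2)$. Let
$d=e\ge2$. By Proposition~\ref{prop.lower} and the symmetry between $F$ and $G$,
the $b$-function away from the origin is $\beta_d$. Apply \S\ref{sec.hom} to all
the variables. Then $B_R=\beta_d\,q$, where the roots of $q$ are simple and less
than $-1$. We use the change of variables from the Dixon--Anderson integral
(see~\cite{And,FoW}) to compare $R$ with the discriminant $\Delta$ of forms of
order $d+1$.

\begin{Lemma}\label{lem.anderson}
Let $\alpha=1+j/d$, with $0<j<d$ and $\gcd(j,d)=1$. Then $H_\alpha(R)$ is
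spanned by $\C[a,b]R^{-\alpha}$.
\end{Lemma}

\begin{proof}
Consider the linear surjection $(F,G)\mapsto H=xF+yG$. Suppose that $H$ has
distinct zeros. At the $i$-th of them, $(F,G)=t_i\,(H_x,H_y)$ for a scalar
$t_i$, by Euler's identity. If the zeros $w_0,\dots,w_d$ are finite, this says
that $F/H=\sum t_i/(x-w_i)$. Hence the $t_i$ identify the fibre over $H$ with
the hyperplane $\sum t_i=1$. Up to constant factors,
\[ R=\Delta(H)\,t_0\cdots t_d,\qquad
   da\,db=\Delta(H)^{1/2}\,dH\,dt_1\cdots dt_d . \]
By continuity, all this holds whenever $\Delta(H)\neq0$.

For $\operatorname{Re}s\gg0$, integrate an element of $\C[a,b,1/R]R^s$ over the
simplex $t_i\ge0$ in each fibre, and divide by the integral of $\prod t_i^s$.
By Dirichlet's formula, a Laurent monomial $t^\nu$ contributes the factor
\[ \prod_i(s+1)_{\nu_i}\Big/\bigl((d+1)(s+1)\bigr)_{\nu_0+\dots+\nu_d}, \]
where $(c)_n=\Gamma(c+n)/\Gamma(c)$. The rule is symmetric in the zeros of $H$,
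so the result lies in $\C(s)[H,1/\Delta]\Delta^{s+1/2}$. This operation takes
derivatives to derivatives. It has no pole at $s=-\alpha$, because neither
$\alpha$ nor $(d+1)\alpha$ is an integer.

We obtain a map $H_\alpha(R)\to H_{\alpha-1/2}(\Delta)$ which sends
$\sigma(H)R^{-\alpha}$ to $\sigma\Delta^{1/2-\alpha}$. The target is nonzero by
Lemma~\ref{lem.braid}. It is spanned by these elements, by \eqref{eq.interval}
and Lemma~\ref{lem.top}. Since $H_\alpha(R)$ is one-dimensional, the lemma
follows.
\end{proof}

Let $-\alpha'$ be the most negative root of $q$ in some class modulo $\Z$. By
Lemma~\ref{lem.top}, $H_{\alpha'}(R)$ is nonzero and is not spanned by
$\C[a,b]R^{1-\alpha'}$. By Lemma~\ref{lem.rat}, $\alpha'$ has denominator $d$,
and then Lemma~\ref{lem.anderson} forces $\alpha'<2$. So $q$ divides the product
in \eqref{main.equal}.

Conversely, let $\alpha$ be as in Lemma~\ref{lem.anderson}. The maps
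$(F,G)\mapsto(F,G+cF)$ preserve $R$, and for large $c$ they move any compact
subset of $\{R=1\}$ off itself. So $\mu_R(\alpha)\ge2$ by
Lemma~\ref{lem.double}. Since $\beta_d$ has just one root in this class,
$q(-\alpha)=0$. To sum up:

\begin{Theorem}\label{thm.res}
The $b$-function of the resultant of binary forms of orders $1\le d\le e$ is
given by \eqref{main.res} if $d<e$, and by \eqref{main.equal} if $d=e$. \qed
\end{Theorem}

\section{Examples}

\subsection{Discriminants}
For cubics, \eqref{main.disc} is the classical
$(s+1)^2(s+\frac56)(s+\frac76)$. For quartics it is
\[ (s+\tfrac34)(s+\tfrac56)^2(s+1)^2(s+\tfrac76)^2(s+\tfrac54). \]
For quintics it is $\omega_5(s)(s+\frac34)(s+\frac54)$. The value $j=2$ is
excluded here by the condition on the gcd, so the multiplicity of $-1$ stays at
$2$.

\subsection{Resultants}
If $d=1$, we get $(s+1)\prod_{k=2}^{e+1}(s+k/e)$. For two quadratics we get
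$(s+1)^2(s+\frac32)^2$, in agreement with the prehomogeneous space
$\C^2\otimes\C^3$ of $GL_2\times SO_3$. For two cubics,
\[ B_R(s)=(s+1)^3(s+\tfrac43)^2(s+\tfrac32)(s+\tfrac53)^2 . \]
Except when $d=e=1$, the only integer root of $B_R$ is $-1$. In all the other
cases $1/R$ therefore generates $\C[a,b,1/R]$ as a $D$-module.

\section{The functional equation}\label{sec.eq}

It remains to prove Proposition~\ref{prop.eq}, whose proof uses none of the
results of \S\ref{sec.res}. We first construct an operator on the chart
$a_0\ne0$, and then remove its poles.

\subsection{} Write $N=N_d$. Part (2) of the next lemma is the identity of
Walters~\cite{Wal}; we include a short proof.

\begin{Lemma}\label{lem.krylov}
There are differential operators $P$ in the coefficients of $(p,g)$, and $Q$ in
the coefficients of $p$, with polynomial coefficients and polynomial in $s$,
such that:
\begin{enumerate}
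\item $P(\psi N^{s+1})=(Q\psi)\,N^s$ for every function $\psi$ of $p$;
\item $Q1$ is a nonzero constant multiple of $\beta_d(s)$;
\item $Q=\V Q_0$, where $Q_0$ lies in the algebra generated by $s$, the
$\partial/\partial z_i$ and the $(z_i-z_j)^{-1}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $K(A,v)=\det(v,Av,\dots,A^{d-1}v)$, and let $K(\partial)$ be obtained by
replacing each variable by the corresponding derivation. Under $GL_d$ these
transform by $\det$ and $\det^{-1}$ respectively. Two pairs with $K\neq0$ and
the same characteristic polynomial $p$ are conjugate. Hence
\[ K(\partial)\bigl(\psi(p)K^{s+1}\bigr)=(Q\psi)(p)\,K^s \]
for some function $Q\psi$.

Consider the slice on which $A$ is multiplication by $x$ on $\C[x]/(p)$, and
$v=g$. There $K=N$. The action map from $GL_d\times(\text{slice})$ to the space
of all pairs is smooth, so $K(\partial)$ lifts to an operator on this product.
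Apply the lift to $\det^{s+1}\otimes\,\psi N^{s+1}$ and restrict to the identity
of $GL_d$. This gives $P$, and proves (1). Putting $g=1$ shows that $Q$ is a
differential operator with polynomial coefficients.

By homogeneity in $A$, $Q1$ depends only on $s$. At an integer $n\ge0$ its value
is $\|K^{n+1}\|^2/\|K^n\|^2$ for the Fischer norm, and $\|K^n\|^2$ is the mean
of $|K|^{2n}$ for standard complex Gaussian $(A,v)$. Orthonormalize
$v,Av,\dots$ successively. This gives $|K|=\prod_{i=1}^dr_i^{\,i}$, where the
$r_i$ are independent, and $r_i$ is the length of a standard Gaussian vector in
$\C^i$. So $\|K^n\|^2=\prod_i\Gamma(in+i)/\Gamma(i)$, which proves (2).

For (3), write $A=\operatorname{diag}(z)+A'$ with $A'$ off-diagonal. Then
$A=\gamma\operatorname{diag}(\tilde z)\gamma^{-1}$, where the entries of
$\tilde z-z$ and $\gamma-1$ are power series in $A'$ without constant term. By
the usual recursion of perturbation theory, their coefficients are polynomials
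in the $(z_i-z_j)^{-1}$. We have
$K=\pm\det\gamma\cdot\V(\tilde z)\prod_i(\gamma^{-1}v)_i$. Expand
$\psi(\tilde z)K^{s+1}$ in $A'$, apply $K(\partial)$, and put $A'=0$,
$v=(1,\dots,1)$. The result is $(\pm\V)^{s+1}$ times an operator of the stated
kind applied to $\psi$. Dividing by $K^s=(\pm\V)^s$ gives (3).
\end{proof}

\subsection{}\label{sec.transfer}
Regard $Q$ as an operator in the $a_i$ on the chart $a_0\ne0$, with $a_0$ held
fixed. Near a general point of $\{a_0=0\}$ we have coordinates
$w=1/z_1$, $\tilde a=a_0z_1$ and $z_2,\dots,z_d$. In these,
\[ \frac{\partial}{\partial z_1}=-w^2\frac{\partial}{\partial w}
   +\tilde aw\frac{\partial}{\partial\tilde a},\qquad
   \frac1{z_1-z_j}=\frac w{1-wz_j}, \]
and $a_0^{d-1}\V$ is regular. By part (3), $a_0^{d-1}Q$ has polynomial
coefficients. So for $\sigma$ as in Proposition~\ref{prop.eq}, $\sigma Q$ has
polynomial coefficients, and it is homogeneous of degree $e$.

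Let $\cL=\C[a,b,1/R,s]R^s$, and let $\cE\subseteq D[s]$ be the ring of operators
which involve no $\partial_{a_i}$. Note that $\C[a]$ is central in $\cE$. By
descending induction on the order, there are unique elements $c_\gamma\in\cL$
such that
\begin{equation}\label{eq.div}
\sigma\,(Q\psi)\,R^s=\sum_\gamma\partial_a^\gamma(\psi\,c_\gamma)
\qquad\text{for all }\psi\in\C[a].
\end{equation}
Each $c_\gamma$ is homogeneous of degree $e(s+1)+|\gamma|$ in $a$.

On the chart $a_0\neq0$, the left side equals $\sigma a_0^{-e}P(\psi R^{s+1})$.
Write $\sigma a_0^{-e}P=\sum\partial_a^\gamma P_\gamma$ with
$P_\gamma\in\cE[1/a_0]$. By uniqueness, $c_\gamma=P_\gamma R^{s+1}$. The
following lemma now shows that $c_\gamma\in\cE R^{s+1}$. Taking $\psi=1$ in
\eqref{eq.div} then gives Proposition~\ref{prop.eq}.

\begin{Lemma}\label{lem.sat}
Let $c\in\cL$ be homogeneous of degree $e(s+1)+\nu$ in $a$, with $\nu\ge0$. If
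$c\in\cE[1/a_0]R^{s+1}$, then $c\in\cE R^{s+1}$.
\end{Lemma}

\begin{proof}
Let $\fg$ be the $\C[a,b]$-module of polynomial vector fields
$\xi=\sum\xi_j\partial_{b_j}$ such that $R$ divides $\xi(R)$. The map
$\xi\mapsto\xi-(s+1)\xi(R)/R$ embeds it in $\cE$ as a Lie subalgebra which
kills $R^{s+1}$. By~\cite[Theorem 5.3]{DC}, the syzygies among the
$\partial R/\partial b_j$ form a free module of rank $e$, with a basis of degree
one in $a$. Adjoining the Euler field of $b$, we see that $\fg$ is free of rank
$e+1$, with a basis in degrees $0$ and $1$.

Form the Spencer complex (cf.~\cite{Cal})
\[ C_i=\cE\otimes_{\C[a,b]}\wedge^i\fg,\qquad
   H_0(C_\bullet)=\cN=\cE/\cE\fg . \]
It is a graded complex of free $\C[a]$-modules, and $C_i$ is generated in
degrees at most $i$. For the order filtration, its associated graded complex is
the Koszul complex on the symbols of the basis of $\fg$. We regard all these
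modules as sheaves on the space of forms $F$, and let $X=\{F\ne0\}$.

\emph{The complex is exact over $X$.} Fix $F\ne0$; by $SL_2$-invariance we may
assume that $a_0\ne0$. Near $F$, the module $\fg$ contains the fields which move
$G$ in the direction $AF$, for $A$ of order $e-d$. It also contains those which
move it in the direction $(TG\bmod F)$, for any polynomial $T$. At a given $G$
their values span all the multiples of $\gcd(F,G)$. If this gcd has order $r$,
they span a subspace of codimension $r$, and such $G$ also have codimension $r$.
So the $e+1$ symbols cut out a subvariety of dimension $e+1$ in the cotangent
bundle of the space of forms $G$. They are therefore a regular sequence in every
fibre over $X$. By the local criterion of flatness, over $X$ the Koszul complex
is a resolution of a flat $\cO_X$-module. Hence $C_\bullet$ resolves $\cN$ over
$X$, and $\cN$ is flat over $\cO_X$.

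\emph{The element $c$ is a section of $\cN$ over $X$.} Let $X'\subseteq X$ be
the set of squarefree forms. \'Etale locally on $X'$, $R$ is a unit times
$g_1\cdots g_d$, where $g_1,\dots,g_{e+1}$ are linear coordinates on the forms
$G$. Then $\cL$ is free over $\cO[s,g_{d+1},\dots,g_{e+1}]$ on the elements
$g^\lambda R^{s+1}$, for $\lambda\in\Z^d$. The submodule $\cE R^{s+1}$ is free
on the multiples of these by certain nonzero polynomials in $s$. Moreover $\fg$
is generated by the $g_i\partial_{g_i}$ for $i\le d$ and the $\partial_{g_i}$
for $i>d$. Thus, over $X'$, the map $\cN\to\cE R^{s+1}$ is bijective and
$\cL/\cE R^{s+1}$ is free over $\cO$.

Since $\cN$ is flat, the first fact gives $\cN=\cE R^{s+1}$ on all of $X$. The
second shows that $c$ is a section of this sheaf over $X'\cup\{a_0\ne0\}$. The
complement of that set has codimension two. Sections of a flat module extend
across such a set, since locally the module is a direct limit of free ones.
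Hence $c\in H^0(X,\cN)$, and it has degree $\nu$ there.

\emph{The section lifts to $\cE$.} We have $X=\C^{d+1}\setminus0$. Its only
higher cohomology is $H^d(X,\cO)$, which lives in degrees at most $-d-1$. So in
the resolution $C_\bullet$, the only obstruction to lifting $c$ to
$H^0(X,C_0)=\cE$ lies in a subquotient of $H^d(X,C_d)$. This group lives in
degrees at most $-1$, because $C_d$ is generated in degrees at most $d$. Since
$\nu\ge0$, there is no obstruction.
\end{proof}

\end{document}
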